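\documentclass[a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{main}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\PMod}{PMod}
\DeclareMathOperator{\SMod}{SMod}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Comm}{Comm}
\DeclareMathOperator{\Cent}{Cent}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cSN}{\mathcal{SN}}

\begin{document}
\title[The sharp bound for geometric normal subgroups]{The sharp support bound for geometric normal subgroups of braid groups and mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

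\begin{abstract}
Suppose that a normal subgroup of the braid group modulo its centre contains a nontrivial braid on at most half of the strands. We prove that all of its automorphisms and abstract commensurations are induced by mapping classes of a sphere with marked points. The bound is sharp, and replaces McLeay's bound of roughly one third. We also determine exactly which graphs of regions of a sphere have the extended mapping class group as their automorphism group. The method applies to closed surfaces as well, where it proves the conjecture of Brendle--Margalit that their genus bound $g/3$ can be replaced by $g/2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $B_n$ be the \emph{braid group} on $n$ strands, with standard generators $\sigma_1,\dots,\sigma_{n-1}$ and centre $Z$. McLeay \cite{McL18} computed the automorphism group of any normal subgroup of $B_n/Z$ that contains a nontrivial braid on about a third of the strands. In this paper we show that the true threshold is one half.

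\subsection*{Braid groups as mapping class groups.}
We write $S_m$ for the sphere with $m$ marked points, which we also regard as punctures, and $\Sigma_g$ for the closed oriented surface of genus $g$. The mapping class group and the extended mapping class group of a surface $S$ are $\Mod(S)$ and $\Mod^\pm(S)$. The stabiliser in $\Mod(S)$ of a marked point $p$ is $\Mod(S,p)$. Collapsing the boundary of a disc to $p$ gives an embedding
\[
\Psi : B_n/Z\cong \Mod(S_{n+1},p)\hookrightarrow \Mod^\pm(S_{n+1}).
\]

We call a subgroup $N$ of $\Mod^\pm(S)$ \emph{geometric} if every isomorphism between finite index subgroups of $N$ is the restriction of conjugation by a unique element of $\Mod^\pm(S)$. In that case $\Aut N$ is the normaliser of $N$ in $\Mod^\pm(S)$. If moreover $N$ is normal in $\Mod^\pm(S)$, then $\Aut N$ and the abstract commensurator $\Comm N$ are both $\Mod^\pm(S)$.

\begin{main}\label{Braid}
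Let $n\ge4$, and let $N$ be a normal subgroup of $B_n/Z$ containing a nontrivial element that can be written using at most $(n-2)/2$ of the standard generators. Then $\Psi(N)$ is geometric. In particular, $\Aut N$ is isomorphic to the normaliser of $\Psi(N)$ in $\Mod^\pm(S_{n+1})$.

If $(n-2)/2<j\le n-2$, then the normal closure of a sufficiently high power of $(\sigma_1\cdots\sigma_j)^{j+1}$ is not geometric.
\end{main}

The corresponding bound in \cite{McL18} is $(n-1)/3$. The theorem applies equally to normal subgroups of $B_n$ that meet $Z$ trivially. For the pure braid group $PB_n$ we have $PB_n\cong\PMod(S_{n+1})\times Z$, and every term of the lower central or derived series of $PB_3$ is nontrivial. This gives the following, which was known for $n\ge7$.

\begin{cor}
Let $n\ge6$ and let $N\ne PB_n$ be a term of the lower central series or the derived series of $PB_n$. Then $\Aut N\cong\Comm N\cong\Mod^\pm(S_{n+1})$.
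\end{cor}

\subsection*{The hyperelliptic Johnson filtration.}
Fix a hyperelliptic involution $\iota$ of $\Sigma_g$, with centraliser $\SMod^\pm(\Sigma_g)$ in $\Mod^\pm(\Sigma_g)$. Let $\cSN_j(\Sigma_g)$ be the intersection of this centraliser with the $j$th term of the Johnson filtration, the first term being the Torelli group. The next result is proved in \cite{McL18} for $g\ge6$.

\begin{main}\label{HJF}
For $g\ge4$ and $j\ge1$ we have
$\Comm\cSN_j(\Sigma_g)\cong\Aut\cSN_j(\Sigma_g)\cong\SMod^\pm(\Sigma_g)/\langle\iota\rangle$.
\end{main}

\subsection{The metaconjecture of Ivanov}
Automorphisms of the curve graph are induced by mapping classes. This is due to Ivanov \cite{Iv97} for closed surfaces and to Korkmaz \cite{Kor} for $S_m$ with $m\ge5$. Ivanov's metaconjecture predicts the same rigidity for every sufficiently rich object attached to a surface. Brendle--Margalit \cite{BM} established it for a large class of complexes and normal subgroups associated to closed surfaces, and McLeay \cite{McL18,McL19} did so for punctured surfaces. These results all assume that some subsurface occupies at most about a third of the surface. We recall the definitions for spheres.

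\subsection*{Graphs of regions.}
A \emph{region} of $S_m$ is a connected subsurface whose boundary is a nonempty union of essential curves. The closures of its complementary components are its \emph{complementary discs}. Let $\cA$ be a nonempty set of $\Mod^\pm(S_m)$-orbits of isotopy classes of regions. The \emph{graph of regions} $\cG_\cA(S_m)$ has these isotopy classes as its vertices, and two distinct vertices are adjacent if they have disjoint representatives. Let $k(\cA)$ be the least number of marked points in a disc that contains a vertex.

\subsection*{Holes and corks.}
A vertex is a \emph{hole} if one of its complementary discs contains no vertex. An annular vertex is a \emph{cork} if one of its complementary discs is a vertex, and that disc contains no vertices other than itself and the annulus.

\subsection{Results and applications}
Our theorem on graphs of regions has no smallness hypothesis.

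\begin{main}\label{Graphs}
Let $m\ge5$. The natural homomorphism
\[
\eta_\cA:\Mod^\pm(S_m)\to\Aut\cG_\cA(S_m)
\]
is an isomorphism if and only if $m\ge 2k(\cA)+1$ and $\cG_\cA(S_m)$ has no holes and no corks.
\end{main}

McLeay \cite{McL18} treated the range $m\ge3k(\cA)-1$. The graph of curves with at least three marked points on each side was shown to be rigid for $m\ge7$ by Bowditch \cite{Bow}. For normal subgroups we prove the following two theorems.

\begin{main}\label{Sphere}
Let $m\ge5$ and let $N\le\Mod^\pm(S_m)$ be normalised by $\Mod(S_m,p)$. Suppose that there are two disjoint discs, each supporting a nontrivial element of $N$, and a marked point lying in neither. Then $N$ is geometric.
\end{main}

In particular, a normal subgroup of $\Mod(S_m)$ is geometric if it has a nontrivial element supported in a disc with fewer than $m/2$ marked points.

\begin{main}\label{Closed}
Let $g\ge3$ and let $N\le\Mod^\pm(\Sigma_g)$ be normalised by $\Mod(\Sigma_g)$. Suppose that $N$ has a nontrivial element supported in a subsurface with connected boundary and genus less than $g/2$. Then $N$ is geometric.
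\end{main}

Brendle--Margalit proved this under the condition $g\ge3\hat g(N)+1$, and conjectured that $g\ge2\hat g(N)+1$ suffices \cite[Conjecture 1.5]{BM}. We need only know that a normal subgroup $N$ has a nontrivial element supported in a subsurface of genus $\hat g(N)$ with connected boundary, which follows from their commutator trick (Lemma \ref{Trick} below). So Theorem \ref{Closed} proves their conjecture. Theorems \ref{Sphere} and \ref{Closed} also confirm, for spheres and for closed surfaces, the improved definition of small support conjectured in \cite[Section 1.1]{McL19}.

We do not treat punctured surfaces of positive genus. Nor do we decide whether an individual normal subgroup that fails our hypotheses can be geometric.

\subsection*{Sharpness.}
We use a special case of a theorem of Clay--Mangahas--Margalit \cite[Theorem 1.1]{CMM}. Let $\Gamma\le\Mod(S)$ contain the Dehn twist $T_\gamma$, and suppose that any two distinct curves in $\Gamma\gamma$ cross. Then for large $M$ the normal closure of $T_\gamma^M$ in $\Gamma$ is freely generated by a set of conjugates of $T_\gamma^M$. When this group has rank at least two, invert one generator and fix the others. A mapping class inducing this automorphism would both reverse and preserve orientation, so the group is not geometric.

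This applies to curves that bisect $S_{2k}$ or $\Sigma_{2k}$, so the bounds $m/2$ and $g/2$ above cannot be attained. It also applies to $\Gamma=\Mod(S_{n+1},p)$ and a curve surrounding $j+1$ strands, where $n/2<j+1<n$. This proves the last statement of Theorem \ref{Braid}.

\subsection*{Application to braid groups.}
Let $w\in N$ be a nontrivial word in at most $j\le(n-2)/2$ of the generators. Write $w$ as a product of nontrivial braids supported in disjoint discs, each involving a block of consecutive generators. If there is one block, its disc has at most $j+1$ strands. Otherwise each disc has at most $j$ strands, and some strand lies in none of them. Enlarge the first disc to a disc $D$ that contains this strand and avoids the other discs. The first factor of $w$ is not central in the braid group of $D$. Hence the commutator of $w$ with a suitable braid in $D$ is a nontrivial element of $N$ supported in $D$.

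In either case $N$ has a nontrivial element supported on at most $n/2$ strands. A conjugate is supported in a disjoint disc, and $p$ lies in neither disc. Thus Theorem \ref{Braid} follows from Theorem \ref{Sphere}.

\subsection*{Application to the hyperelliptic Johnson filtration.}
By Birman--Hilden theory, $\SMod^\pm(\Sigma_g)/\langle\iota\rangle\cong\Mod^\pm(S_{2g+2})$, and $\cSN_j(\Sigma_g)$ embeds in this group as a normal subgroup. In a disc with four marked points, choose two distinct curves that each surround three of them. They lift to crossing separating curves, and suitable powers of the twists about these generate a free subgroup of rank two in $\cSN_1(\Sigma_g)$. The $j$th term of its lower central series is nontrivial and lies in $\cSN_j(\Sigma_g)$. Since $4<(2g+2)/2$ for $g\ge4$, Theorem \ref{HJF} follows from Theorem \ref{Sphere}.

\subsection*{Outline of the paper.}
The bound of one third comes from the recognition of sharing pairs in \cite{BM,McL18}, which needs room for three small subsurfaces. In Section \ref{Caps} we replace it with a criterion that needs only one spare pair of pants: two subsurfaces joined by infinitely many paths of length three must intersect minimally. In Section \ref{Subgraphs} we use this to control the images of all the subsurfaces lying on one side of a given curve. Section \ref{Regions} proves Theorem \ref{Graphs}, and Section \ref{Normal} proves Theorems \ref{Sphere} and \ref{Closed}. For braids on exactly half of the strands the relevant graph can be a forest, and this case has a separate proof.

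\section{Caps and Bands}\label{Caps}

From now on $S$ is either $S_m$ with $m\ge5$ or $\Sigma_g$ with $g\ge3$. We fix a complete hyperbolic metric of finite area, and take curves and subsurface boundaries to be geodesic. We use the following standard consequences of the dynamics on Thurston's sphere of projective measured laminations; see \cite{Iv92,MP}.

\begin{fact}\label{Dense}
A mapping class that fixes all but finitely many members of an orbit of multicurves under a finite index subgroup is trivial. If $M\le\Mod(S)$ is infinite and is normalised by a finite index subgroup, then every finite index subgroup of $M$ contains independent pseudo-Anosov elements and has trivial centraliser in $\Mod^\pm(S)$.
\end{fact}

The existence of independent pseudo-Anosov elements holds on any surface of finite type that carries essential curves.

\subsection*{Caps.}
A \emph{cap} is a connected subsurface $A$ with nonempty geodesic boundary such that the closure $A^c$ of its complement is connected. Boundaries of caps are the dividing sets of \cite{BM}. The caps of $S_m$ are the discs $D$ with $2\le|D|\le m-2$, where $|D|$ is the number of punctures in $D$. We call $D$ a \emph{$|D|$-disc}.

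Let $A\subsetneq C$ be caps and let $V=\operatorname{int}(C)\setminus A$. Since $C$ and $A^c$ are connected, each component of $V$ has an \emph{inner} boundary curve, lying in $\partial A$, and an \emph{outer} one, lying in $\partial C$. If $V$ is a pair of pants, possibly with a puncture as a cuff, we write $A\prec C$ and call this a \emph{step}.

\begin{lem}\label{Between}
If $V$ is not a pair of pants then some cap lies strictly between $A$ and $C$. If in addition $V$ is connected, there are infinitely many such caps.
\end{lem}

\begin{proof}
If $V$ is disconnected, add one of its components to $A$. If $V$ is connected, it has positive genus or at least four ends. We can therefore cut off a pair of pants containing an inner curve, so that the rest of $V$ is connected and contains an outer curve. Add this pair of pants to $A$. Twisting in $V$ gives infinitely many such caps.
\end{proof}

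Thus every maximal chain of caps from $A$ to $C$ consists of $\chi(A)-\chi(C)$ steps.

\subsection*{Bands.}
Suppose that $A\prec C$, with pair of pants $P$, and that $\partial A$ is connected. Then $\partial A$ is the only inner cuff of $P$. The other cuffs are $\partial C$ and a puncture if $S$ is a sphere, and the two components of $\partial C$ if $S$ is closed. The \emph{band} of $C$ at $A$ is the unique isotopy class of essential arc in $P$ with both endpoints on $\partial A$. Endpoints of arcs may slide during isotopies. We use two elementary observations.
\begin{enumerate}
\item[(O1)] An essential arc in $P$, together with the cuffs that it meets, has a regular neighbourhood isotopic to $P$. So $C$ is determined by $A$ and the band, and $A$ is determined by $C$ and any essential arc in $P$ with endpoints on $\partial C$.
\item[(O2)] Two distinct pairs of pants lying on the same side of a common cuff have crossing boundaries.
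\end{enumerate}

\begin{lem}\label{TwoPoints}
Let $A_1,A_2\prec C$ be distinct caps with connected boundary. A curve that misses the interiors of $A_1$ and $A_2$ misses the interior of $C$. Consequently $C$ is the only cap with $A_1,A_2\prec C$.
\end{lem}

\begin{proof}
If the curve crosses $\partial C$, one of its arcs in $C$ determines both $A_1$ and $A_2$, by (O1). If it lies in the interior of $C$, it equals both $\partial A_1$ and $\partial A_2$. Either way $A_1=A_2$, a contradiction. If also $A_1,A_2\prec C'$, applying this to $\partial C'$ gives $C\subset C'$, and so $C=C'$.
\end{proof}

The next lemma is the key to the paper.

\begin{lem}\label{Paths}
Let $A$, $C$, and $A_s$, $C_s$ for $s\in\mathbb Z$, be pairwise distinct caps such that
\[
A\prec C_s\succ A_s\prec C\qquad\text{for all }s.
\]
Suppose that $A$ and each $A_s$ have connected boundary. Then for every $s$ the bands of $C_s$ and $C$ at $A_s$ have disjoint representatives.
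\end{lem}

\begin{proof}
Write $a=\partial A$ and $c=\partial C$. Let $P_s$ and $\beta_s$ be the pair of pants and the band of the step $A_s\prec C_s$. By (O2), $a$ crosses $\partial A_s$ and $c$ crosses $\partial C_s$. As $a$ lies in $C_s$, the part of $a$ outside $A_s$ consists of $u_s\ge1$ arcs in $P_s$, all isotopic to $\beta_s$. The multicurve $c$ lies outside $A_s$, and geodesics are in minimal position. Hence these arcs all meet $c$ in the same number $w_s$ of points, and
\begin{equation}\label{Product}
i(a,c)=u_sw_s .
\end{equation}

Put $e=1$ if $S$ is a sphere and $e=2$ if $S$ is closed. Then $u_s\ge e$ for all $s$. Indeed, in the closed case an arc in $P_s$ joining the two outer cuffs crosses each of the $u_s$ arcs an odd number of times. Both of its ends lie outside $A$, so $u_s$ is even.

Suppose that $w_s>2$. An arc of $a\cap P_s$ begins and ends in $C$ and crosses $c$ more than twice, so one of its middle segments lies in $C$. This segment is a component of $a\cap C$ that misses $A_s$. By (O1) it determines $A_s$. Since $a\cap C$ has finitely many components, $w_s>2$ for only finitely many $s$.

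Suppose that $u_s>e$. Take an arc of $c\cap C_s$. It lies in $P_s$ and has its ends on the outer cuffs. It therefore crosses each arc isotopic to $\beta_s$ at least twice if $S$ is a sphere, and at least once if $S$ is closed. So it crosses $a$ more than twice, and one of its middle segments lies in $A^c$. This segment is a component of $c\cap A^c$ lying in $C_s$. It is thus the band of $C_s$ at $A$, and it determines $C_s$. Hence $u_s>e$ for only finitely many $s$.

Choosing $s$ outside these two finite sets gives $i(a,c)\le2e$. Now \eqref{Product} shows that $w_s\le2$ for \emph{every} $s$. So $\beta_s$ meets the pair of pants of the step $A_s\prec C$ only in an initial and a final segment, each joining the inner cuff to an outer cuff. The band of $C$ at $A_s$ can be drawn disjoint from two such segments.
\end{proof}

\section{Subgraphs of the Curve Graph}\label{Subgraphs}

Fix a group $\Gamma$ and a step $A_0\prec C_0$ of one of the following kinds.
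\begin{enumerate}
\item[(S)] $S$ is a sphere, $\Gamma=\Mod(S,p)$, and the puncture in $C_0\setminus A_0$ is not $p$. We also allow $\Gamma=\Mod(S)$, in which case all conditions involving $p$ are to be ignored.
\item[(C)] $S$ is closed, $\Gamma=\Mod(S)$, and $A_0$ has connected boundary and genus $k$, where $2\le k\le g-2$.
\end{enumerate}

\subsection*{Points and lines.}
We call the $\Gamma$-translates of $A_0$ \emph{points} and those of $C_0$ \emph{lines}. A point $A$ \emph{lies on} a line $C$ if $A\prec C$. A \emph{collineation} is an injective map $\phi$ from the set of points and lines to the set of caps, such that points go to caps with connected boundary and $A\prec C$ implies $\phi A\prec\phi C$.

\begin{prop}\label{Span}
Let $\phi$ be a collineation.
\begin{enumerate}
\item In case (S), let $Q$ be a cap that contains a line, with $p\in Q$ only if $p\in A_0$. Let $A\subset Q$ be a point. Then there is a cap $Q'$ with $|Q'|-|\phi A|=|Q|-|A|$ that contains the image of every point and line contained in $Q$.
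\item In case (C), let $\gamma$ be a nonseparating curve. Then some curve misses the interior of $\phi A$ for every point $A$ disjoint from $\gamma$.
\end{enumerate}
\end{prop}

The last part of the proof is in the spirit of Putman's connectivity argument \cite{Put} and the rigid expansions of Aramayona--Leininger \cite{AL}.

\begin{proof}
\emph{Step 1: a configuration of lines.} Consider case (S). Let $q_1,\dots,q_r$ be the punctures of $Q\setminus A$, and choose punctures $q_0\in A$ and $q\notin Q$, both different from $p$. Choose arcs $\delta_1,\dots,\delta_r$ in $Q$ from $q_0$ to $q_1,\dots,q_r$, and an arc $\delta$ from $q_0$ to $q$. We require that these arcs meet only at $q_0$, that each crosses $\partial A$ once, and that $\delta$ crosses $\partial Q$ once. Let $\Delta$ consist of $\delta_1,\dots,\delta_r$ and the arcs $T_{\partial Q}^s(\delta)$ for $s\in\mathbb Z$. For $\epsilon\in\Delta$ let $C_\epsilon$ be the line isotopic to a neighbourhood of $A\cup\epsilon$. These lines are pairwise distinct. Write $C_i=C_{\delta_i}$ and let $t_i\in\Gamma$ be the half twist about $\delta_i$. Then:
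\begin{enumerate}
\item[(a)] $t_i$ is supported in $C_i$, and the points $t_i^sA$, for $s\in\mathbb Z$, are pairwise distinct;
\item[(b)] if $\epsilon\in\Delta$ and $\epsilon\neq\delta_i$, then $t_i$ fixes a point $A_{i,\epsilon}$ lying on $C_\epsilon$.
\end{enumerate}
The point in (b) is obtained from $C_\epsilon$ by deleting a neighbourhood of $\delta_i$.

In case (C), fix a point $A$ disjoint from $\gamma$. Choose a hyperelliptic branched covering $S\to S_{2g+2}$ and discs $\bar A\subset\bar Q$, with $2k+1$ and $2g$ branch points, so that $A$ is the preimage of $\bar A$ and the preimage of $\bar Q^c$ is an annulus about $\gamma$. Carry out the construction above for $\bar A\subset\bar Q$ and take preimages. Discs with $2k+1$ and $2k+2$ branch points lift to points and lines, and the half twists lift to Dehn twists $t_i$. Properties (a) and (b) still hold.

\smallskip
\emph{Step 2: the images of these lines miss a curve.} For $\epsilon\ne\delta_i$ and $s\in\mathbb Z$ we have
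\[
A_{i,\epsilon}\prec t_i^sC_\epsilon\succ t_i^sA\prec C_i .
\]
The points here are pairwise distinct by (a) and (b). No line $t_i^sC_\epsilon$ equals $C_i$, because $t_i$ fixes $C_i$. These lines are also distinct from each other, since otherwise one of them would share two points with $C_i$, contrary to Lemma \ref{TwoPoints}. Apply $\phi$, and then Lemma \ref{Paths} at $s=0$. We find that the bands of $\phi C_\epsilon$ and $\phi C_i$ at $\phi A$ are disjoint.

So the bands $\beta_1,\dots,\beta_r$ of $\phi C_1,\dots,\phi C_r$ are pairwise disjoint, and infinitely many isotopy classes of arcs in $(\phi A)^c$ are disjoint from all of them. It follows that some complementary component of a regular neighbourhood of $\phi A\cup\beta_1\cup\dots\cup\beta_r$ is neither a disc nor a once-punctured disc. A boundary curve of this component is essential. Its geodesic representative $\gamma'$ misses the interior of each $\phi C_i$. In case (S) the $\beta_i$ cut off $r$ distinct punctures, so $\gamma'$ bounds a cap $Q'$ with $|\phi A|+r$ punctures that contains each $\phi C_i$.

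\smallskip
\emph{Step 3: generation.} Let $\Lambda$ be the smallest set of lines that contains $C_1,\dots,C_r$ and is closed under the following rule: if two distinct points on a line $C$ each lie on some line of $\Lambda$, then $C\in\Lambda$. By Lemma \ref{TwoPoints} and induction, $\gamma'$ misses the interior of $\phi C$ for all $C\in\Lambda$. In case (S) the same induction gives $\phi C\subset Q'$.

If $h\in\Gamma$ satisfies $hC_j\in\Lambda$ for all $j$, then $h\Lambda\subset\Lambda$ by minimality. This holds when $h$ is supported in $A$. It also holds for $h=t_i^{\pm1}$. Indeed $hC_i=C_i$, and for $j\ne i$ the line $hC_j$ carries the distinct points $hA$ and $A_{i,\delta_j}$, which lie on $C_i$ and $C_j$ respectively. So $\Lambda$ is invariant under the group $H$ generated by the $t_i$ and the elements of $\Gamma$ supported in $A$.

In case (S), the group $H$ contains the standard generators of the braid group of $Q$, or of its subgroup fixing $p$ if $p\in Q$. Hence $H$ is transitive on the lines contained in $Q$. Each point in $Q$ lies on such a line, and (1) follows.

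In case (C), the group $H$ contains the twists about a chain $c_1,\dots,c_{2g-1}$ that lifts the standard generators of the braid group of $\bar Q$, with $c_1,\dots,c_{2k}$ filling $A$. Since $k\ge2$, it also contains the twist about a boundary curve of a neighbourhood of $c_1\cup c_2\cup c_3$. By Humphries' theorem, $H$ contains the mapping class group of the subsurface $F$ filled by $c_1,\dots,c_{2g-2}$. Cut $S$ along $\gamma$ and fill one boundary component with a marked disc. In the resulting Birman exact sequence, $\Mod(F)$ is a section, and $T_{c_{2g-1}}$ differs from an element of $\Mod(F)$ by the push along a nonseparating simple loop. The $\Mod(F)$-conjugates of this push generate the kernel. (See \cite[Chapter 4]{FM} for these facts.) So $H$ and $T_\gamma$ generate the group of mapping classes supported in the complement of $\gamma$. This group is transitive on the points disjoint from $\gamma$, and $T_\gamma$ fixes them all. Thus each of them lies on a line of $\Lambda$, and (2) follows.
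\end{proof}

Let $\cK_k(S_m)$ be the graph whose vertices are the $k$-discs and whose edges join disjoint discs. For $m\ge2k+1$ we may view it as a subgraph of the curve graph.

\begin{thm}\label{Kneser}
If $k\ge2$ and $m\ge2k+1$, then the natural homomorphism $\Mod^\pm(S_m)\to\Aut\cK_k(S_m)$ is an isomorphism.
\end{thm}

\begin{proof}
Injectivity follows from Fact \ref{Dense}. Let $\phi\in\Aut\cK_k(S_m)$. For a cap $Q$ let $K(Q)$ be the set of $k$-discs contained in $Q$. If $|Q|\ge k$ these discs fill $Q$, so $K(Q)$ determines $Q$. For a set $U$ of vertices let $U^\perp$ be the set of vertices adjacent to every member of $U$. We call $U$ a \emph{join} if it splits into two nonempty sets with every vertex of one adjacent to every vertex of the other.

We claim that the pairs $(K(Q),K(Q^c))$ with $k\le|Q|\le m-k$ are exactly the pairs $(U,V)$ of nonempty sets, neither of them a join, with $U=V^\perp$ and $V=U^\perp$. The former pairs clearly have these properties. Conversely, since $V$ is not a join, its members fill a connected subsurface. So $U=V^\perp$ is the union of the sets $K(D)$ over the complementary discs $D$ of this subsurface. As $U$ is not a join, only one of these sets is nonempty. The claim follows.

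Thus $\phi$ extends to a permutation of the caps with $k\le|Q|\le m-k$ that preserves inclusion and complements. It preserves $|Q|$, as $|Q|-k$ is the height of $Q$ in this poset. In particular, $\phi$ is a collineation on $k$-discs and $(k+1)$-discs.

Now let $|Q|>m-k$. By Proposition \ref{Span} there is a cap $Q'$ with $|Q'|=|Q|$ and $\phi K(Q)\subset K(Q')$. In the same way $\phi^{-1}K(Q')\subset K(Q'')$ for some $Q''$ with $|Q''|=|Q|$. Then $Q\subset Q''$, so $Q''=Q$ and $\phi K(Q)=K(Q')$. Set $\phi Q=Q'$ and $\phi(Q^c)=(Q')^c$.

We now have a permutation of all caps that commutes with complements. It preserves an inclusion $D\subset E$ when $|D|\ge k$, by construction, and when $|E|\le m-k$, by taking complements. In the remaining case some $k$-disc lies between $D$ and $E$, so the inclusion is again preserved. The same holds for $\phi^{-1}$. Two curves are disjoint exactly when they bound nested caps, so $\phi$ induces an automorphism of the curve graph. By Korkmaz's theorem \cite{Kor} this comes from a mapping class, which agrees with $\phi$ on $k$-discs.
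\end{proof}

\section{Graphs of Regions}\label{Regions}

\begin{proof}[Proof of Theorem \ref{Graphs}]
Write $k=k(\cA)$, so that a disc contains a vertex if and only if it has at least $k$ punctures. By Fact \ref{Dense}, $\eta_\cA$ is injective, and no mapping class induces a transposition of two vertices.

We first show that the conditions are necessary. Let $R$ be a hole, and let $D$ be a complementary disc containing no vertex. Then $R$ is not an annulus. A twist about a curve in $R\cup D$ that crosses $\partial D$ moves $R$ and fixes its link pointwise. So $R$ and its image can be transposed. A cork and its disc have the same closed star, so they too can be transposed. Finally, suppose that there are no holes or corks and that $m\le2k$. Each complementary disc of a vertex has at least $k$ punctures, so every vertex is an annulus or a disc bounded by a curve that bisects $S_m$. Only one of these two types occurs. The graph is then edgeless or a perfect matching, and again it admits a transposition.

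Now suppose that $m\ge2k+1$ and that there are no holes or corks. Since there are no holes, the only possible vertices in a $k$-disc $D$ are $D$ itself and its boundary annulus. Since there are no corks, exactly one of these is a vertex. We call it the \emph{$k$-vertex} of $D$. The $k$-vertices span a copy of $\cK_k(S_m)$.

We claim that a vertex is a $k$-vertex if and only if its link is not a join and is not properly contained in another link. Let $x$ be the $k$-vertex of $D$. Its link consists of the vertices in $D^c$ other than the boundary annulus. As $|D^c|>k$, any two of these both meet some third $k$-vertex in $D^c$, so the link is not a join. A vertex adjacent to all the $k$-vertices in $D^c$ lies in $D$, and so equals $x$. Conversely, suppose that $y$ is not a $k$-vertex. If $y$ has at least two complementary discs, then each of them contains a vertex other than $y$, and the link of $y$ is a join. Otherwise $y$ is a disc with more than $k$ punctures, and its link is properly contained in that of any $k$-vertex inside it. This proves the claim.

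Let $\phi\in\Aut\cG_\cA(S_m)$. By the claim and Theorem \ref{Kneser}, we may compose $\phi$ with a mapping class so that it fixes every $k$-vertex. Let $y$ be any other vertex. The $k$-vertices adjacent to $y$ are those whose discs lie in a complementary disc of $y$. These complementary discs are the maximal caps $Q$ with $|Q|\ge k$ such that the $k$-vertex of every member of $K(Q)$ is adjacent to $y$. So $y$ is determined by its adjacent $k$-vertices, and $\phi(y)=y$.
\end{proof}

\section{Normal Subgroups}\label{Normal}

Throughout this section $N$ is as in Theorem \ref{Sphere} or Theorem \ref{Closed}, and $\Gamma$ is $\Mod(S_m,p)$ or $\Mod(\Sigma_g)$ accordingly. Let $\Pi$ be the subgroup of $\Mod(S)$ acting trivially on $H_1(S;\mathbb Z/3)$. A nontrivial mapping class supported in a cap has infinite order, so has a nontrivial power in $\Pi$.

We begin with a reduction. Suppose that an isomorphism $\phi:H_1\to H_2$ between subgroups of $\Mod^\pm(S)$ agrees with conjugation by $f$ on a subgroup $M$. Then for $h\in H_1$ the element
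\begin{equation}\label{Extend}
h^{-1}f^{-1}\phi(h)f\quad\text{centralises}\quad M\cap h^{-1}Mh .
\end{equation}
By \eqref{Extend} and Fact \ref{Dense}, it suffices to prove that every isomorphism
\[
\phi:G_1\to G_2
\]
between finite index subgroups of $N\cap\Pi$ is conjugation by a mapping class. Uniqueness also follows from Fact \ref{Dense}. We fix such a $\phi$. Below, $G$ denotes any finite index subgroup of $N\cap\Pi$, and $\Cent$ denotes centralisers in $G$.

\subsection*{Pure subgroups.}
A \emph{piece} $R$ is a component of the complement of a possibly empty multicurve, and $\partial R$ is the set of curves adjacent to it. We identify a cap with its interior. An element of $\Pi$ that preserves a multicurve preserves each of its curves and pieces, and its restriction to a piece is trivial or has infinite order. A subgroup $H\le\Pi$ \emph{fills} $R$ if it preserves $R$ and its restriction to $R$ contains independent pseudo-Anosov elements. We use the following standard facts; see \cite{Iv92} and \cite[Section 6]{BM}.
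\begin{enumerate}
\item[(P1)] Every non-abelian subgroup of $\Pi$ fills some piece.
\item[(P2)] Suppose that $H$ fills $R$. Then no $H$-invariant curve meets $R$. An element of $\Pi$ that centralises $H$ preserves $R$ and restricts trivially to it. A normal subgroup of $H$ that restricts nontrivially to $R$ also fills $R$.
\end{enumerate}
Let $G_R$ be the group of elements of $G$ supported in $R$, including twists about $\partial R$. Let $G^R$ be the group of elements that preserve $R$ and restrict trivially to it. These two groups commute, and $\Cent(G_R)=G^R$ whenever $G_R$ fills $R$. For a cap $A$ we have $G^A=G_{A^c}$. The next lemma is the commutator trick of Brendle--Margalit.

\begin{lem}\label{Trick}
If some $h\in G$ preserves a piece $R$ and restricts nontrivially to it, then $G_R$ fills $R$.
\end{lem}

\begin{proof}
Choose a curve $\delta$ in $R$ that is moved by $h$, and $j>0$ with $T_\delta^j\in\Pi$. Then $[h,T_\delta^j]=T_{h\delta}^jT_\delta^{-j}$ lies in $(N\cap\Pi)_R$ and restricts nontrivially to $R$. So the restriction of $(N\cap\Pi)_R$ is an infinite subgroup of $\Mod(R)$ normalised by a finite index subgroup. Apply Fact \ref{Dense}.
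\end{proof}

In particular, for a cap $A$ the group $G_A$ either fills $A$ or consists of multitwists about $\partial A$.

\subsection{Action on a Poset of Caps}

Call a cap \emph{simple} if it has connected boundary or is a pair of pants. Let $\cD$ be the set of caps $A$ for which, after possibly exchanging $A$ and $A^c$, the group $G_{A^c}$ is non-abelian and one of the following holds:
\begin{enumerate}
\item[(i)] $G_A$ is non-abelian;
\item[(ii)] $G_A$ is infinite cyclic and $A$ is simple.
\end{enumerate}
The set $\cD$ is independent of $G$ and is $\Gamma$-invariant. In case (ii) a generator of $G_A$ twists about every curve of $\partial A$. When $\partial A$ has three curves, this is because $\Gamma$ permutes them cyclically. Together with Lemma \ref{Trick} this has three consequences for $A\in\cD$.
\begin{itemize}
\item We have $\Cent(G_A)=G_{A^c}$.
\item If $A\subsetneq B$ then $G_B$ fills $B$. Hence any cap lying between two members of $\cD$ belongs to $\cD$.
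\item If $B\in\cD$ and $B\ne A^c$, then $A\subset B$ if and only if $G_A\subset G_B$.
\end{itemize}
The last statement is clear when $G_A$ fills $A$. If $G_A$ is cyclic and lies in $G_B$, then $\partial A$ misses the interior of $B^c$. So $B^c\subset A^c$ or $B^c\subsetneq A$, and the latter would make $G_A$ non-abelian.

\begin{prop}\label{Poset}
There is an automorphism $\phi_*$ of the poset $\cD$, commuting with complements, such that $\phi((G_1)_A)=(G_2)_{\phi_*A}$. It satisfies $\phi_*(hA)=\phi(h)\phi_*A$ for $h\in G_1$. It takes steps to steps, and it preserves $\chi(A)-\chi(C)$ whenever $A\subset C$.
\end{prop}

\begin{proof}
The ordered pair $(G_A,G_{A^c})$ determines $A\in\cD$. We show that $\phi$ takes such pairs to such pairs. The same then holds for $\phi^{-1}$, and all the assertions follow from the three statements above and Lemma \ref{Between}.

Call a non-abelian subgroup $H\le G$ \emph{prime} if each of its non-abelian normal subgroups has the same centraliser as $H$. By (P2), every non-abelian $G_A$ is prime. Suppose that $H$ and $H'$ are nontrivial, that each is the centraliser of the other, and that $H$ is prime. Let $R$ be a piece filled by $H$. Then $H'\subset G^R$, and so $G_R\subset H$. The subgroup $G_R$ is normal in $H$, and it fills $R$ by Lemma \ref{Trick}. Therefore
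\[
H'=\Cent(G_R)=G^R .
\]

Suppose first that $H'$ is also prime. It fills a piece $R'$ with $H=G^{R'}$. By (P2), $R$ lies in a component $Y\ne R'$ of $S\setminus\partial R'$. By Lemma \ref{Trick} the subgroup $G_Y$ of $H$ fills $Y$. As $H$ preserves $\partial R$, we get $R=Y$. In the same way $R'$ is a component of $S\setminus\partial R$. So $R$ and $R'$ are complementary caps, and $(H,H')=(G_R,G_{R'})$. This characterises the pairs of type (i) algebraically.

Now let $A$ be of type (ii), and let $\mu_0$ generate $(G_1)_A$. Then $\mu_0$ has the following property.
\begin{enumerate}
\item[$(*)$] If it normalises both groups in a pair of type (i), then it centralises one of them.
\end{enumerate}
Indeed, if $\mu_0$ preserves a cap $Q$, then $\partial Q$ does not cross $\partial A$. Since $A$ is simple, $\mu_0$ is then supported in $Q$ or in $Q^c$. By the previous paragraph, $\mu=\phi(\mu_0)$ also satisfies $(*)$.

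Take $G=G_2$, $H=\phi((G_1)_{A^c})$ and $H'=\langle\mu\rangle$, with $R$ as above. The group $G^R=\langle\mu\rangle$ is abelian, so Lemma \ref{Trick} shows that $\mu$ is a multitwist about some multicurve $\tau\subset\partial R$. Then $H=\Cent(\mu)$ is the stabiliser of $\tau$, so it fills the component of $S\setminus\tau$ containing $R$. Hence $\tau=\partial R$.

If $\tau$ is a single separating curve, or if $S\setminus R$ is a pair of pants, then $S\setminus R$ is a simple cap and we are done. If $\tau$ is a single nonseparating curve, then $G_1$ contains a power of every nonseparating twist, which is impossible since $(G_1)_A$ is cyclic.

In the remaining case $\tau$ has at least two curves and is not the boundary of a complementary pair of pants. Each curve of $\tau$ borders $R$, which is not a pair of pants. So we may choose $\gamma_1,\gamma_2\in\tau$ that do not both border a pair of pants in $S\setminus\tau$. Extend $\tau$ to a pants decomposition in which no pair of pants has both $\gamma_1$ and $\gamma_2$ as cuffs. These curves give vertex-disjoint edges of the dual graph. Its vertices can therefore be divided into two connected sets, one containing each edge. We obtain a cap $Q$, preserved by $\mu$, with $\gamma_1$ in the interior of $Q$ and $\gamma_2$ in the interior of $Q^c$. Now $\mu$ restricts nontrivially to both caps. So $(G_Q,G_{Q^c})$ has type (i), and $\mu$ normalises both groups while centralising neither. This contradicts $(*)$.
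\end{proof}

\subsection{Action on the Curve Graph}

Let $d$ be the distance in the curve graph. A \emph{coarse model} for $\phi$ is a map $\Phi$ from curves to curves such that, for some constant $L$,
\[
d(\Phi\gamma,\Phi\delta)\le L\,d(\gamma,\delta)\qquad\text{and}\qquad d(\Phi(h\gamma),\phi(h)\Phi\gamma)\le L
\]
for all curves $\gamma,\delta$ and all $h\in G_1$.

\begin{lem}\label{Coarse}
If $\phi$ and $\phi^{-1}$ both have coarse models, then $\phi$ is conjugation by a mapping class.
\end{lem}

\begin{proof}
Let $\Phi$ and $\Phi'$ be the models and put $\Theta=\Phi'\Phi$. There is a constant $L'$ with $d(\Theta(h\gamma),h\Theta\gamma)\le L'$ for all $\gamma$ and all $h\in G_1$. Fix $\gamma$. By the hypothesis on $N$, some cap that supports a nontrivial element of $N$ has a $\Gamma$-translate whose interior misses $\gamma$. (On a sphere, suppose that $D$ is the side of $\gamma$ not containing $p$, and that $A$ is a member of $\cD$ not containing $p$. Then $D$ is nested with a translate of $A$.) So some nontrivial $h\in G_1$ fixes $\gamma$, and $d(\Theta\gamma,h^j\Theta\gamma)\le L'$ for all $j$.

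Let $Y$ be a pseudo-Anosov piece of $h$, or a twisting annulus if $h$ is a multitwist. Every curve that does not cut $Y$ is within distance $2$ of $\gamma$. If $\Theta\gamma$ cuts $Y$, then the distance between the projections of $\Theta\gamma$ and $h^j\Theta\gamma$ to $Y$ tends to infinity. The bounded geodesic image theorem \cite{MM} says that, for large $j$, a geodesic joining these two curves has a vertex that does not cut $Y$. In either case $d(\Theta\gamma,\gamma)\le L'+2$. The same argument applies to $\Phi\Phi'$, so $\Phi$ is a quasi-isometry.

Rafi--Schleimer \cite[Theorem 7.1 and Corollary 1.1]{RS} proved that every quasi-isometry of the curve graph is at bounded distance from a unique automorphism. By \cite{Iv97,Kor}, the automorphism group is $\Mod^\pm(S)$. So $\Phi$ is at bounded distance from some $f\in\Mod^\pm(S)$. For $h\in G_1$, the automorphisms $fh$ and $\phi(h)f$ are at bounded distance, and are therefore equal.
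\end{proof}

\subsection{Proof of Theorem \ref{Sphere}}

Let $A$ and $B$ be the two discs in the statement. Then $A\subsetneq B^c$, and by Lemma \ref{Trick} both of these caps lie in $\cD$. So $\cD$ contains a step. There are two cases.

\subsection*{Case 1: some step in $\cD$ adds a puncture other than $p$.}
After taking complements if necessary, we may write this step as $A_0\prec C_0$ with $p\notin C_0$. Put $k=|A_0|$. By Proposition \ref{Poset}, $\phi_*$ is a collineation for this step, and also for the step $C_0^c\prec A_0^c$.

For a curve $\gamma$, let $D_\gamma$ be its side not containing $p$. Let $X_\gamma$ be the set of $k$-discs that do not contain $p$ and are nested with $D_\gamma$. If $|D_\gamma|>k$, apply Proposition \ref{Span} to the first step with $Q=D_\gamma$. If $|D_\gamma|\le k$, apply it to the second step with $Q=D_\gamma^c$. Either way, there is a curve that crosses none of the curves $\partial\phi_*A$ for $A\in X_\gamma$. These curves therefore form a set of diameter at most $2$. Let $\Phi\gamma$ be one of them. Then $d(\Phi(h\gamma),\phi(h)\Phi\gamma)\le2$ for $h\in G_1$.

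If $D_\gamma\subset D_\delta$ then $X_\gamma\cap X_\delta\neq\emptyset$, and so $d(\Phi\gamma,\Phi\delta)\le4$. If $D_\gamma$ and $D_\delta$ are disjoint, choose $2$-discs $D_1\subset D_\gamma$ and $D_2\subset D_\delta$. A neighbourhood $D_3$ of a suitable arc joining a puncture of $D_1$ to a puncture of $D_2$ gives a chain
\[
D_\gamma\supset D_1\subset E_1\supset D_3\subset E_2\supset D_2\subset D_\delta ,
\]
where $E_1$ and $E_2$ are $3$-discs not containing $p$. So $d(\Phi\gamma,\Phi\delta)\le24$. Thus $\Phi$ is a coarse model for $\phi$. The same construction applies to $\phi^{-1}$, and Lemma \ref{Coarse} completes this case.

\subsection*{Case 2: every step in $\cD$ adds the puncture $p$.}
Let $A\prec B^c$ be a step in $\cD$. Neither $A$ nor $B$ contains $p$. If one of them had more punctures than the other, it would properly contain a $\Gamma$-translate of the other, and we would be in Case 1. So $|A|=|B|=k$, where $m=2k+1$. The lower members of steps are therefore exactly the $k$-discs not containing $p$. Hence $\phi_*$ is an automorphism of the graph $\mathcal F$ of these discs, with edges given by disjointness.

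Let $\bar S\cong S_{2k}$ be the surface obtained by filling in $p$, with a hyperbolic metric. Identify $\pi=\pi_1(\bar S,p)$ with the point-pushing subgroup of $\Gamma$, and let $\mathcal V$ be the set of curves that bisect $\bar S$. For $v\in\mathcal V$ let $\mathcal T_v$ be the tree dual to the lifts of $v$ to $\mathbb H^2$. Kent--Leininger--Schleimer \cite[Theorem 7.1]{KLS} proved that the subgraph of curves of $S$ that project to $v$ is $\pi$-equivariantly isomorphic to $\mathcal T_v$. So $\mathcal F$ is the disjoint union of the trees $\mathcal T_v$.

Put $U_i=G_i\cap\pi$. The group $\PMod(\bar S)$ is torsion-free and the curves of $\mathcal V$ fill $\bar S$. Hence $U_i$ is the group of elements of $G_i$ that preserve every tree, and so $\phi(U_1)=U_2$. The group $N\cap\pi$ is normal in $\pi$. It is nontrivial, since it contains $[N\cap\Pi,\pi]$ and $\pi$ has trivial centraliser. As $U_i$ has finite index in $N\cap\pi$, the pairs of fixed points of hyperbolic elements of $U_i$ are dense in $\partial\mathbb H^2\times\partial\mathbb H^2$.

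An oriented edge of $\mathcal T_v$ is a lift of $v$ with a chosen side, and so corresponds to an open interval of $\partial\mathbb H^2$. Let $\cI_v$ be the set of these intervals and let $\cI$ be the union of the $\cI_v$. Note that every open interval contains a member of each $\cI_v$. Let $\cG$ be the group of permutations of $\cI$ that preserve opposite pairs, preserve disjointness, and permute the sets $\cI_v$. Elements of $\cG$ preserve inclusion of intervals and crossing of lifts, and they act on $\mathcal F$. Let $\cG_0$ be the normal subgroup that preserves each $\cI_v$. It contains $\pi$. The idea of comparing two trees through such intervals comes from Guirardel's core \cite{Gui}.

\begin{lem}
The permutation $\phi_*$ of $\cI$ belongs to $\cG$.
\end{lem}

\begin{proof}
Only disjointness needs to be checked. We claim that $I\in\cI_v$ and $J\in\cI_w$ meet if and only if some $u\in U_i$ is hyperbolic on both $\mathcal T_v$ and $\mathcal T_w$, with its attracting ends in the half-trees given by $I$ and $J$. If $u$ exists, its attracting point in $\partial\mathbb H^2$ lies in $I\cap J$. Conversely, if $I\cap J\ne\emptyset$, then by density some element of $U_i$ has an axis that crosses a lift of $v$ and a lift of $w$ and ends in $I\cap J$. This proves the claim. The condition in the claim is preserved by $\phi$ and $\phi^{-1}$.
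\end{proof}

\begin{lem}\label{Cusps}
The parabolic elements of $\pi$ are exactly the elements of infinite order in $\cG_0$ that fix a vertex in every tree $\mathcal T_v$.
\end{lem}

\begin{proof}
Let $v,w\in\mathcal V$ fill $\bar S$. A \emph{corner} is a pair $(I,J)\in\cI_v\times\cI_w$ whose lifts cross. We first show that $\cG_0$ acts freely on corners. Suppose that $x\in\cG_0$ fixes $(I,J)$. The lifts of $w$ crossing the lift of $I$ are ordered like $\mathbb Z$ by inclusion of their intervals. The element $x$ preserves this order and fixes $J$, so it fixes each of these lifts together with its sides. The union of the lifts of $v$ and $w$ is connected, so by repeating this argument we see that $x$ fixes $\cI_v$ and $\cI_w$ pointwise. Each member of $\cI$ is determined by the members of $\cI_v$ that it contains. Hence $x=1$. There are finitely many $\pi$-orbits of corners, so $\pi$ has finite index in $\cG_0$.

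Parabolic elements clearly have the stated properties. Conversely, suppose that $x$ has them. Some nontrivial power $c$ of $x$ lies in $\pi$. It is elliptic on the trees of a filling pair, so it is parabolic, and is associated to a puncture $q$ of $\bar S$. A filling pair on a sphere always has a complementary bigon, which contains one puncture. Since $\Mod(\bar S)$ is transitive on punctures, we may choose the filling pair $v,w$ so that $q$ lies in a bigon.

The element $c$ fixes a unique vertex in each of $\mathcal T_v$ and $\mathcal T_w$, so $x$ fixes these two vertices. The corresponding regions of $\mathbb H^2$ intersect in an infinite-sided polygon that covers the bigon. Its vertices correspond to the corners formed by two edges pointing to the fixed vertices. These corners form a bi-infinite path, in which consecutive corners share a lift of $v$ and a lift of $w$ alternately. Now $x$ acts on this path and preserves the alternation, so it acts as a reflection or as a translation by an even amount. A reflection would give $x^2=1$, by freeness. A primitive parabolic element of $\pi$ at this cusp translates by two. So $x$ agrees with a power of that element on a corner, and hence equals it.
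\end{proof}

The group $\pi$ is generated by its parabolic elements. By Lemma \ref{Cusps}, conjugation by $\phi_*$ in $\cG$ is an automorphism of $\pi$ that preserves the set of parabolic elements. By the Dehn--Nielsen--Baer theorem \cite[Theorem 8.8]{FM} and the Birman exact sequence, this automorphism is conjugation by some $f\in\Mod^\pm(S)$ fixing $p$. For $u\in U_1$ we then have
\[
\phi(u)=\phi_*u\phi_*^{-1}=fuf^{-1}.
\]
The subgroup $U_1$ is normal in $G_1$ and has trivial centraliser by Fact \ref{Dense}. So \eqref{Extend} shows that $\phi$ is conjugation by $f$. This completes the proof of Theorem \ref{Sphere}. \qed

\subsection{Proof of Theorem \ref{Closed}}

Put $k=\lfloor(g-1)/2\rfloor$, and call a cap of genus $k$ with connected boundary a \emph{point}. Every point supports a nontrivial element of $N$, and its complement properly contains another point. So all points belong to $\cD$. If $A$ is a point and $A\prec C$, then $C^c$ contains a point, so $C\in\cD$ as well.

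\begin{lem}\label{Type}
The map $\phi_*$ takes points to points.
\end{lem}

\begin{proof}
Let $\varepsilon(A)=\chi(\phi_*A)-\chi(A)$. If $A$ and $B$ are disjoint points then $A\subset B^c$, and Proposition \ref{Poset} gives $\varepsilon(A)=\varepsilon(B^c)=-\varepsilon(B)$. Arrange $2k+1$ handles cyclically. The points formed from $k$ consecutive handles make a cycle of length $2k+1$ in which successive members are disjoint. This length is odd, so $\varepsilon$ vanishes on the cycle. Every point lies on such a cycle, so $\varepsilon$ vanishes on all points.

Let $A$ be a point, and suppose that $A'=\phi_*A$ has genus $h$ and $b$ boundary curves. Then $2h+b=2k+1$, so $b$ is odd. Since $g\ge2k+1$, the genus $h'$ of $(A')^c$ is at least $h+1$.

Suppose that $b\ge3$. Attach two disjoint pairs of pants to $A'$. The first is attached along one boundary curve and lowers the genus of the complement by one. The second is attached along two other boundary curves. The result is a cap $W$ whose complement has genus $h'-1\ge h$ and $b$ boundary curves. So $W^c$ contains a translate of $A'$, and therefore $W\in\cD$. Only finitely many caps lie between $A'$ and $W$. On the other hand, the region between $A$ and $\phi_*^{-1}W$ has Euler characteristic $-2$, and it is connected because $\partial A$ is. By Lemma \ref{Between}, infinitely many members of $\cD$ lie between $A$ and $\phi_*^{-1}W$. This is a contradiction, so $b=1$ and $h=k$.
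\end{proof}

Suppose that $g\ge5$, so that $2\le k\le g-2$. By Proposition \ref{Poset} and Lemma \ref{Type}, $\phi_*$ is a collineation as in case (C). For a nonseparating curve $\gamma$, let $X_\gamma$ be the set of points disjoint from $\gamma$. By Proposition \ref{Span}, the curves $\partial\phi_*A$ for $A\in X_\gamma$ form a set of diameter at most $2$. Let $\Phi\gamma$ be one of them.

Let $\gamma$ and $\delta$ be disjoint nonseparating curves. Their complement is either connected of genus $g-2\ge k$, or has two components of total genus $g-1\ge2k$. In both cases $X_\gamma\cap X_\delta\ne\emptyset$, so $d(\Phi\gamma,\Phi\delta)\le4$. The nonseparating curves span an isometrically embedded subgraph of the curve graph, and every curve is within distance one of it. So $\Phi$ extends to a coarse model for $\phi$. The same holds for $\phi^{-1}$, and Lemma \ref{Coarse} applies.

Finally let $g=3$ or $4$, so that the points are the one-holed tori. If $g=4$, a cap of genus two with connected boundary lies in $\cD$. Its image has Euler characteristic $-3$ and contains two disjoint points, so it is a cap of the same type. In both cases, then, $\phi_*$ induces an automorphism of the graph of separating curves. For $g\ge3$ every such automorphism is induced by some $f\in\Mod^\pm(\Sigma_g)$, by Brendle--Margalit \cite{BM04}; see also \cite[Theorem 1.2]{Kida}. For $h\in G_1$, the mapping classes $fh$ and $\phi(h)f$ agree on all separating curves. By Fact \ref{Dense} they are equal. \qed

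\end{document}
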